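\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Tave}{T_{\mathrm{ave}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\route}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\capp}{\operatorname{Cap}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Greedy Geographic Gossip: Linear-Cost Averaging\\
Down to the Connectivity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geographic gossip averages the measurements of $n$ randomly placed sensors to
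accuracy $\epsilon$ with $O(n^{3/2}(\log n)^{-1/2}\log\epsilon^{-1})$ radio
transmissions. Averaging all the nodes along each route is known to reduce this
to $O(n\log\epsilon^{-1})$, provided that the network lies on a torus, the
routes follow rows and columns of boxes, and the transmission radius is
$\sqrt{c\log n/n}$ with $c>10$. The cost under greedy routing was left open. We
remove all three restrictions. On the torus, we prove that path averaging with
random greedy routing costs $\Theta(n\log\epsilon^{-1})$ for every $c>1/\pi$.
This order is optimal, and for $c<1/\pi$ the network is disconnected. In the
unit square we show that the same algorithm can cost $n^{3/2-o(1)}$, and that a
simple correction restores the optimal order for every $c>1/\pi$. The
randomization is essential: forwarding to the neighbor closest to the target
gains nothing in order over geographic gossip. The main tool is a two-sided
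bound on the traffic that greedy routes place on individual nodes.
\end{abstract}

\section{Introduction}

Suppose that $n$ sensors are scattered over a region, that each holds one
number, and that all of them must learn the average. A gossip algorithm solves
this problem without a leader, a schedule or a spanning tree. Nodes wake at
random times, and each time a small group replaces its values by their mean.
Since radio transmissions dominate the energy budget of a sensor, the basic
question is how many of them are needed.

The usual model is a random geometric graph with transmission radius $r$ of
order $\sqrt{\log n/n}$. On this graph, gossip between neighbors takes
$\Theta(n^2(\log n)^{-1}\log\epsilon^{-1})$ transmissions to reach accuracy
$\epsilon$~\cite{Boyd}. Dimakis, Sarwate and Wainwright~\cite{DSW} lowered the
cost to $O(n^{3/2}(\log n)^{-1/2}\log\epsilon^{-1})$ by routing greedily
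towards a random location and averaging the two ends of the route.
B\'en\'ezit, Dimakis, Thiran and Vetterli~\cite{BDTV} then proposed
\emph{path averaging}, in which the packet moves to a random neighbor closer to
the target and the whole route is averaged. Their simulations suggested a cost
linear in $n$. They wrote that an analysis of this algorithm ``seems
intractable,'' and proved the bound $O(n\log\epsilon^{-1})$ for a simplified
scheme. In that scheme the square is replaced by a torus, the routes follow
rows and columns of virtual boxes, and the radius is large enough that every box
is well populated.

The difficulty with greedy routes is that they are random walks in a fixed
random environment. Fluctuations in the density of nodes could funnel the
traffic into some areas and leave others in shadow, and one neglected node
suffices to slow down the algorithm. Close to the connectivity threshold there
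are also holes and dead ends.

The goal of this paper is to analyze greedy path averaging itself. We prove that
it has linear cost on the torus as soon as the radius exceeds the connectivity
threshold by any fixed factor. In the square, linear cost fails because of the
corners, but it holds after a small correction. The key observation is that the
influence of the individual nodes on the traffic through a region is controlled
by the quadratic variation of a bounded martingale. As a result, the
fluctuations of the traffic do not accumulate along the routes.

The paper is organized as follows. Section~\ref{SecMain} describes the problem,
the algorithms and the results, and compares them with earlier work.
Section~\ref{SecPoisson} estimates the traffic towards a single target in a
Poisson network. Section~\ref{SecRGG} deduces the upper bounds for random
geometric graphs, and Section~\ref{SecLower} proves the lower bounds.

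\section{Problem formulation and main results}
\label{SecMain}

\subsection{Problem statement}

\subsubsection{Distributed averaging}
Each node $v$ of a graph on $n$ nodes starts with a real number $x_v(0)$, and
$\bar x$ denotes the mean of these numbers. In each round, the nodes of a random
set $S$ replace their values by the mean over $S$. We write $x(j)$ for the
vector of values after $j$ rounds, and measure convergence as
in~\cite{Boyd,DSW,BDTV}.

\begin{definition}
For $0<\epsilon\le 1/2$, the averaging time $\Tave(n,\epsilon)$ is the least $j$
such that
\begin{align*}
\Prob\big(\|x(j)-\bar x\vec 1\|_2\ge\epsilon\|x(0)\|_2\big)\le\epsilon
\qquad\text{for all } x(0)\ne0 .
\end{align*}
\end{definition}

\subsubsection{Time model and communication cost}
The nodes have independent Poisson clocks of equal rate, and each tick starts a
round. Thus the \emph{source} of a round is a uniformly random node, and the
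rounds are independent and identically distributed. If $R$ is the number of
one-hop transmissions in a round, the expected communication cost is
\begin{align*}
\EE(n,\epsilon)=\Exs[R]\,\Tave(n,\epsilon).
\end{align*}
Both factors are computed with the graph held fixed.

\subsubsection{Graph topologies}
The graph $G(n,r)$ has $n$ independent uniform nodes in the unit square or the
unit torus, and joins two nodes if their distance is at most $r$. A statement
holds with high probability (w.h.p.) if its probability over the choice of the
graph tends to one. The threshold for connectivity is
$\pi nr^2\sim\log n$~\cite{Penrose}. Unless stated otherwise, we fix an
arbitrary $\eta>0$ and assume that
\begin{align}
\label{range}
\sqrt{\frac{(1+\eta)\log n}{\pi n}}\;\le\; r\;\le\;\frac1{\log n}.
\end{align}

\subsection{Proposed algorithm}

Each node knows its own location and those of its neighbors. We begin with the
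algorithm of~\cite[Sec.~III-A]{BDTV}.

\textbf{Path Averaging:}
\begin{enumerate}
\item[(1)] The source draws a target $y$ uniformly from the domain.
\item[(2)] The node holding the packet forwards it to a node chosen uniformly
among its neighbors that are closer to $y$. The route ends if there is no such
neighbor. The packet accumulates the sum of the values and the number of nodes
that it meets.
\item[(3)] The last node sends the mean back along the route, and every node on
the route adopts it.
\end{enumerate}

In the square we propose the following variant. Targets outside the square draw
the routes into the corners, and one-hop exchanges serve the nodes that the
routes still miss.

\textbf{Corrected Path Averaging:}
\begin{enumerate}
\item[(1)] With probability $1-r$, the source averages with a uniformly chosen
neighbor.
\item[(2)] Otherwise it starts a round of path averaging with $y$ uniform in
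$[-1,2]^2$. The route also ends as soon as the packet is at a node within
distance $r$ of the boundary.
\end{enumerate}

\subsection{Overview of main results}

Our main result, Theorem~\ref{ThmMain}, states that throughout the
range~\eqref{range}, w.h.p.,
\begin{align}
\label{main}
\EE(n,\epsilon)=\Theta\big(n\log\epsilon^{-1}\big)
\qquad\text{for all }0<\epsilon\le 1/2,
\end{align}
both for path averaging on the torus and for corrected path averaging in the
square. In the square, the averaging time is $O(n\log\epsilon^{-1})$, as
in~\cite{DSW}, while the expected cost of a round drops from order $1/r$ to a
constant. By Proposition~\ref{PropLower}, no algorithm in our model with
$\Exs[R]\le n/2$ has a cost of smaller order. If nodes may also use the
locations of the nodes a bounded number of hops away, the
restriction~\eqref{range} disappears: Corollary~\ref{CorAll} attains linear cost
at every radius at which the network is connected.

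Theorem~\ref{ThmNeg} shows that neither the correction nor the randomization can
be omitted. Let $r=\sqrt{c\log n/n}$ with $c$ a large constant. Then uncorrected
path averaging in the square costs
$\Omega(n^{3/2}(\log n)^{-11/2}\log\epsilon^{-1})$. If each hop goes to the
neighbor closest to the target, which is the routing rule of~\cite{DSW}, then
path averaging costs $\Omega(n^{3/2}(\log n)^{-1/2}\log\epsilon^{-1})$, even on
the torus.

\subsection{Related work and comparisons}

The closest work is~\cite{BDTV}, which introduced path averaging and first
reached the order $n\log\epsilon^{-1}$. Its theorem concerns box routing on the
torus with $nr^2=c\log n$ and $c>10$. We obtain this order for greedy routing,
for the square, and for all $c>1/\pi$. Edge effects are mentioned
in~\cite{BDTV} as a possible cause of slightly superlinear simulation results,
and Theorem~\ref{ThmNeg} shows that in the worst case they cost a power of $n$.
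Narayanan~\cite{Narayanan} and Tsianos and Rabbat~\cite{TR} give schemes with
pairwise exchanges whose costs grow with $n$ as $n^{1+o(1)}$ and
$n\log\log n$ respectively. Both run in coordinated phases on a hierarchy. A
spanning tree gives the exact average with $O(n)$ transmissions, but it requires
the global structure that gossip is meant to avoid.

Greedy routes have also been studied for their own sake. Guaranteed greedy
delivery requires $\pi nr^2$ to be at least about $2.56\log n$~\cite{Wan}, so
\eqref{range} includes networks in which delivery sometimes fails. Banaei et
al.~\cite{Banaei} study the hop count of a random forwarding rule close to ours.
Hirsch et al.~\cite{Hirsch} prove a law of large numbers for traffic averaged
over a window of growing size. We need bounds at single nodes that hold
simultaneously across the network.

Several of our tools are borrowed. We use Chafa\"{\i}'s $\Phi$-Sobolev
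inequality for Poisson processes~\cite{Chafai}. The passage from such
inequalities to moment bounds goes back to Boucheron et al.~\cite{BBLM}, and
Lemma~\ref{LemMoment} is a variant of the Poisson versions in~\cite{APS,GST}.
Its use of the Mecke formula follows~\cite{BP}. The barrier function in
Lemma~\ref{LemSpread} is in the spirit of local estimates for controlled
martingales~\cite{AZ}. The crossing routes in Lemma~\ref{LemCross} take the
place of the canonical paths used in~\cite{BDTV}.

\section{Analysis for Poisson Networks}
\label{SecPoisson}

From now on we multiply all lengths by $D=1/r$. The domain $\Omega$ then has
side $D$, the transmission radius is $1$, and the density of nodes is $k=nr^2$.
By~\eqref{range}, we have $n\le e^{\pi k}$ and $\log n\le D\le\sqrt n$. Put
$\rho=D/100$ and $p=\lceil k\rceil$. We assume that $n$ is large. The letters
$c$ and $C$ denote positive constants that may change from line to line. They
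depend only on $\eta$ and on constants that have already been fixed.

Write $N(U)$ for the number of nodes in a set $U$, $|U|$ for its area, and
$B(u,t)$ for the disk of radius $t$ about $u$. Divide the plane into square
\emph{cells} of side $D/\lceil 15D\rceil$, which tile $\Omega$ and have diameter
less than $1/10$. A cell is \emph{thin} if it holds fewer than half its expected
number of nodes.

Chernoff bounds let us fix two constants, $\Lambda$ and $\zeta\le1/10$, for both
binomial and Poisson nodes. Outside an event of probability $n^{-5}$,
\begin{align}
\label{dense}
\text{every disk of radius $1$ holds at most $\Lambda k$ nodes.}
\end{align}
Also, since $e^{-\pi k/2}\le n^{-1/2-\eta/2}$, for small enough $\zeta$ we have
\begin{align}
\label{sparse}
\Prob\big(N(U)\le\zeta k\big)\le n^{-1/2-\eta/4}
\qquad\text{whenever } |U|\ge\pi/2-3\zeta .
\end{align}
For a unit vector $e$, the \emph{cap}
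$\capp(u,e)=\{x\in B(u,1):\langle x-u,e\rangle\ge\zeta\}$ has area at least
$\pi/2-2\zeta$. It is \emph{sparse} if it holds at most $\zeta k$ nodes.
Finally, $\cone(v,e)$ is the cone with apex $v$, axis direction $e$ and
half-angle $10^{-3}$.

In this section the nodes form a Poisson process $\Pi$ of intensity $k$ on
$B(0,5\rho)$, and the target is the origin. The analysis has three steps:
\begin{enumerate}
\item We replace the route by a damped walk that reacts mildly to the deletion
of a node.
\item We bound the fluctuations of the traffic through any region by the largest
traffic through a unit square.
\item We show that the walk spreads out, so that a unit square receives only a
small part of the traffic through a wider window.
\end{enumerate}
Together with rotational symmetry, which gives the mean traffic, the last two
steps yield a bound on the largest traffic in terms of a small multiple of
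itself.

\subsection{A damped walk}

For a node $u$ with $|u|\ge\rho/2$, let $A(u)=\{x\in B(u,1):|x|<|u|\}$ and
$A^*(u)=\capp(u,-u/|u|)$. The \emph{gain} of a step is the decrease in the
distance to the target. A step from $u$ into $A^*(u)$ gains at least $\zeta/2$.
Define $\psi(N)=\log(1+e^{k-5N/\zeta})$ and
\begin{align*}
b_1(u)=\frac{\psi(N(A^*(u)))^2}{k},\qquad
b_2(u)=\Big(\sqrt{N(B(u,1))}-\sqrt{\Lambda k}\Big)_+^2 .
\end{align*}
Put $b=b_1+b_2$ and $M(u)=N(A(u))+b(u)$. The \emph{damped walk} moves from $u$
to each node of $A(u)$ with probability $1/M(u)$, and is killed with the
remaining probability $b(u)/M(u)$. It halts on entering $\{|x|<\rho/2\}$. It can
therefore be realized as an initial segment of the greedy route.

Start one walk from each node in $\{3\rho\le|x|\le4\rho\}$. Given $\Pi$, let
$g(v)$ be the expected number of walks that visit the node $v$, and let
$\Phi(W)$ be the expected number that visit the region $W$. Let $\mathcal Q$ be
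the set of unit lattice squares that meet $\{\rho/2-1\le|x|\le4\rho\}$, so that
$|\mathcal Q|\le n$. Define
\begin{align*}
Z=k+\max_{Q\in\mathcal Q}\Phi(Q),\qquad s=\|Z\|_p ,
\end{align*}
where $\|\cdot\|_p$ is the $L^p$ norm over $\Pi$. It is finite because $\Phi$ is
at most the number of nodes.

\begin{lemma}[Progress]
\label{LemProgress}
Let $m(u)=k+N(B(u,1))$. For every configuration of nodes:
\begin{enumerate}
\item[(a)] $c\,m(u)\le M(u)\le C\,m(u)$.
\item[(b)] A walk makes $j$ steps with total gain at most $\ell$ with
probability at most $e^{\ell-cj}$.
\item[(c)] A walk makes at most $C$ visits in expectation to any annulus of
width $5$ about the origin.
\item[(d)] A walk not started at $v$ visits $v$ with at most $C/k$ times the
probability that it visits $B(v,1)$.
\end{enumerate}
In particular, $g(v)\le CZ/k$ and $\sum_{u\in B(x,1)}g(u)\le CZ$ for all $v$ and
$x$.
\end{lemma}

\begin{IEEEproof}
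The upper bound in (a) follows from $b_1\le4k$ and $b_2\le N(B(u,1))$. If
$N(B(u,1))\ge4\Lambda k$, then $b_2\ge N(B(u,1))/4$. Otherwise $m(u)\le Ck$, and
either $N(A^*(u))\ge\zeta k/10$ or $b_1\ge k/4$. In all cases
$N(A^*(u))+b(u)\ge c\,m(u)$. This completes (a), and shows that with probability
at least $c$ a step either kills the walk or gains $\zeta/2$. Hence
$\Exs[e^{-\text{gain}};\text{ not killed}]\le e^{-c}$ at each step, and Markov's
inequality gives (b). Summing (b) over $j$ gives (c). Each visit to $B(v,1)$
leads to $v$ with probability at most $C/k$, which gives (d).
\end{IEEEproof}

\subsection{Concentration of the traffic}

We use the following inequality from~\cite[Sec.~5.1]{Chafai}; see
also~\cite[Prop.~2.1]{GST}. Let $1<a\le2$, let $G\ge0$ be a function of $\Pi$
with finite moments, and write $G^x=G(\Pi\cup\{x\})$. Then
\begin{align*}
\Exs G^a-(\Exs G)^a\le
\Exs\int\big[(G^x)^a-G^a-aG^{a-1}(G^x-G)\big]\,k\,dx .
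\end{align*}
By convexity the integrand is at most $a((G^x)^{a-1}-G^{a-1})(G^x-G)$. Writing
$G_x=G(\Pi\setminus\{x\})$, the Mecke formula therefore gives
\begin{align}
\label{beckner}
\Exs G^a-(\Exs G)^a\le a\,\Exs\sum_{x\in\Pi}(G^{a-1}-G_x^{a-1})(G-G_x).
\end{align}
This form involves only the deletion of nodes, which is what we can control.

\begin{lemma}[Moment bound]
\label{LemMoment}
Let $F$ be a function of $\Pi$ lying between zero and the number of nodes. Put
$\Delta=\max_{x\in\Pi}|F-F_x|$ and $\Gamma=\sum_{x\in\Pi}(F-F_x)^2$. Then
\begin{align*}
\|F-\Exs F\|_p\le e\,\kappa,\qquad\text{where }
\kappa=p\|\Delta\|_p+\sqrt{6p}\,\|\sqrt\Gamma\|_p .
\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $Y=|F-\Exs F|$ and $y_j=\|Y\|_j$. Taking $a=2$ and $G=F$ in~\eqref{beckner}
gives $y_2\le\kappa$. For $3\le j\le p$, take $a=j/(j-1)$ and $G=Y^{j-1}$. The
mean value theorem and H\"older's inequality give
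\begin{align*}
y_j^j-y_{j-1}^j\le j\,\Exs\big[(Y+\Delta)^{j-2}\Gamma\big]
\le j\,(y_j+\|\Delta\|_p)^{j-2}\,\|\sqrt\Gamma\|_p^2 .
\end{align*}
If $y_j\ge\kappa$, the right side is at most $je\,y_j^j/(6p)\le jy_j^j/(2p)$, so
that $y_{j-1}^j\ge e^{-j/p}y_j^j$. Thus
$y_j\le\max(\kappa,e^{1/p}y_{j-1})$, and the claim follows by induction.
\end{IEEEproof}

\begin{lemma}[Concentration]
\label{LemConc}
For every fixed region $W$, the traffic $F=\Phi(W)$ satisfies
\begin{align}
\label{conc}
\|F-\Exs F\|_p\le C\big(s+\sqrt{s\,\Exs F}\big),\qquad
\|F\|_p\le C_1(s+\Exs F),
\end{align}
with constants that do not depend on $W$.
\end{lemma}

\begin{IEEEproof}
Stop the walks when they reach $W$, and let $g_W\le g$ be the resulting traffic.
Call a node $u$ \emph{active} if $u\notin W$ and $\rho/2\le|u|\le4\rho$. Let
$h(u)$ be the probability that a walk from $u$ visits $W$, and give a killed
walk the value $h=0$. Along a walk started at $u_0$, the values of $h$ form a
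martingale that ends at $0$ or $1$. Its expected quadratic variation is
therefore at most $h(u_0)$. Summing over the starting nodes gives
\begin{align}
\label{energy}
\sum_{u\text{ active}}\frac{g_W(u)}{M(u)}\,I(u)\le F,\qquad\text{where }
I(u)=\sum_{v\in A(u)}(h(v)-h(u))^2+b(u)h(u)^2 .
\end{align}

Now delete a node $x$, and mark the new quantities with primes. At an active
node $u\ne x$, the identity $M(u)h(u)=\sum_{v\in A(u)}h(v)$ and its primed
version yield
\begin{align*}
M'(u)\,(h-h')(u)&=d(u,x)+\sum_{v\in A(u),\,v\ne x}(h-h')(v),\\
d(u,x)&=\ind\{x\in A(u)\}\,(h(x)-h(u))-(b(u)-b'(u))\,h(u).
\end{align*}
Since $h=h'$ wherever the walks stop, iterating gives
\begin{align}
\label{resolvent}
F-F_x=\ind\{3\rho\le|x|\le4\rho\}\,h(x)
+\sum_{u\ne x\text{ active}}\frac{g_W'(u)}{M'(u)}\,d(u,x).
\end{align}
Note that $d(u,x)=0$ unless $|u-x|\le1$. We claim that
\begin{align}
\label{bsmooth}
|b(u)-b'(u)|\le C,\qquad \sum_{x\ne u}(b(u)-b'(u))^2\le C\,b(u).
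\end{align}
The term $b_2$ is affected by at most $N=N(B(u,1))$ nodes, and each changes it
by at most $2\sqrt{b_2/N}\le2$. The term $b_1$ is affected by $N=N(A^*(u))$
nodes. Since $\psi(N)\le\psi(N-1)\le\min\{\psi(N)+5/\zeta,\,e^{5/\zeta}\psi(N)\}$,
each changes it by at most $C\psi\min(1,\psi)/k\le C$, where $\psi=\psi(N)$. The
squares of these changes sum to at most $Cb_1N\min(1,\psi^2)/k$. This is at most
$Cb_1$, because $\psi\le e^{-N}$ when $N>k$. This proves~\eqref{bsmooth}, and
hence
\begin{align}
\label{dbound}
|d(u,x)|\le C,\qquad\sum_{x\ne u}d(u,x)^2\le C\,I(u).
\end{align}

Next we remove the primes from~\eqref{resolvent}. We have
$M(u)/M'(u)\le1+C/m(u)$ for $u\in B(x,1)$, and $M'(u)=M(u)$ elsewhere. The disk
$B(x,1)$ is a union of six sectors of diameter $1$, so
$\sum_{u\in B(x,1)}1/m(u)\le6$. A walk never repeats a node. Deleting $x$
therefore multiplies the probability of any path avoiding $x$ by at most a
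constant, and so $g_W'/M'\le Cg_W/M$.

By Lemma~\ref{LemProgress}, the weights $g_W(u)/M(u)$ over $u\in B(x,1)$ sum to
at most $CZ/k$. Hence~\eqref{resolvent} and~\eqref{dbound} give
$\Delta\le CZ/k$. The Cauchy--Schwarz inequality, \eqref{dbound}
and~\eqref{energy} give
\begin{align*}
\Gamma\le2F+\frac{CZ}{k}\sum_{u\text{ active}}\frac{g_W(u)}{M(u)}
\sum_{x\ne u}d(u,x)^2\le\frac{CZF}{k}.
\end{align*}
As $p=\lceil k\rceil$, Lemma~\ref{LemMoment} yields
$\|F-\Exs F\|_p\le C(s+\sqrt{s\|F\|_p})$. Both bounds in~\eqref{conc} follow on
inserting $\|F\|_p\le\Exs F+\|F-\Exs F\|_p$.
\end{IEEEproof}

\subsection{Spreading of the walk}

For a unit lattice square $Q$, let $Q^+$ be the concentric square of side $3$,
and define the discrepancy
\begin{align*}
\xi(Q)=\min\Big\{1,\ \sup_{U\subset Q^+\text{ convex}}\big(N(U)/k-|U|\big)^2\Big\}.
\end{align*}
For a node $u\in Q$ we write $\xi(u)=\xi(Q)$. Near the connectivity threshold,
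some squares have discrepancy of constant order. The next lemma limits the
total.

\begin{lemma}[Total discrepancy]
\label{LemDisc}
For every $\lambda>0$ there is a constant $\Xi$ with the following property. For
every $L$, if $k$ is large enough in terms of $L$, then any $L$ distinct squares
satisfy $\Prob(\sum_{i}\xi(Q_i)>\Xi)\le e^{-\lambda k}$.
\end{lemma}

\begin{IEEEproof}
Subdivide $Q^+$ into squares of side $\delta$. Every convex subset lies between
two unions of these squares whose areas differ by at most $C\delta$, and the
number of unions depends only on $\delta$. For each union $U$ and $0<t\le1$, we
have $\Prob(|N(U)/k-|U||>t)\le2e^{-ckt^2}$. Hence there is an absolute constant
$c'>0$ such that $\Exs e^{c'k\xi(Q)}\le C_\delta e^{C\delta^2k}$. As $\delta$ is
arbitrary, this expectation is $e^{o(k)}$. The lattice squares fall into nine
classes, in each of which the discrepancies are independent. By H\"older's
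inequality, $\Exs\exp(\frac{c'k}{9}\sum_i\xi(Q_i))\le e^k$ for large $k$. Now
take $\Xi=9(\lambda+1)/c'$.
\end{IEEEproof}

We measure sideways motion by $z(x)=\rho\arg x$, continued along the walk. It
changes by at most $3$ in a step. Consider a step from $u$, conditioned on not
being killed, so that it goes to a uniform node of $A(u)$. Let $\mu$ be its mean
gain, and let $\nu$ and $\sigma^2$ be the first and second moments of the change
in $z$. There is a constant $0<c_0<1$ such that
\begin{align}
\label{moments}
|\nu|\le C\sqrt{\xi(u)}\quad\text{always},\qquad\qquad
\mu\ge c_0\ \text{ and }\ \sigma^2\ge c_0\quad\text{if }\xi(u)\le c_0 .
\end{align}
To see this, note that the sets $U_t^\pm=\{x\in A(u):\pm(z(x)-z(u))>t\}$ are
convex mirror images of each other, and that
$\nu=\int_0^3(N(U_t^+)-N(U_t^-))\,dt/N(A(u))$. The convex sets $A(u)$, $A^*(u)$
and $U_{1/10}^+$ have areas bounded below. This gives all three bounds when
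$\xi(u)$ is small, and otherwise $|\nu|\le3$ suffices.

\begin{lemma}[Spreading]
\label{LemSpread}
For every $0<\theta<1$ there is a constant $T$ such that the following holds.
Let $Q\in\mathcal Q$ have its center at distance $t$ from the origin. There is
an event $\mathcal G$, determined by the nodes in $\{|x|<t+T-2\}$, such that
$\Prob(\mathcal G^c)\le\theta^p$ and, on $\mathcal G$, a walk from any node in
$\{t+T-1<|x|\le t+T\}$ visits $Q$ with probability at most $\theta$.
\end{lemma}

\begin{IEEEproof}
Measure $z$ from the center of $Q$, and put $\tau=|x|-t+\tau_0$ for a large
constant $\tau_0$. With $\beta=c_0/45$ and $a=c_0\beta/2$, define
\begin{align*}
\phi=\frac{\tau^{1-a}}{\tau+\beta z^2},\qquad w=\frac{\beta z^2}{\tau+\beta z^2}.
\end{align*}
Differentiation gives
\begin{align*}
\frac{\partial_\tau\phi}{\phi}=\frac{w-a}{\tau},\qquad
\frac{|\partial_z\phi|}{\phi}\le\frac1{\sqrt\tau},\qquad
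\frac{\partial_z^2\phi}{2\phi}=\frac{\beta(1-w)(4w-1)}{\tau}
\le\frac{\beta(5w-1)}{\tau}.
\end{align*}
Moreover $|\partial_\tau^i\partial_z^j\phi|\le C\tau^{-i-j/2}\phi$ for
$i+j\le3$, so $\phi$ changes by a bounded factor in a step. Consider a surviving
step from $u$ to $v$, where $|u|\ge t-1$. Taylor's formula and~\eqref{moments}
give
\begin{align*}
\frac{\Exs\phi(v)}{\phi(u)}\le1+\frac{\mu(a-w)+\sigma^2\beta(5w-1)}{\tau}
+C\sqrt{\frac{\xi(u)}{\tau}}+\frac{C}{\tau^{3/2}} .
\end{align*}
If $\xi(u)\le c_0$, the numerator of the second term is at most
$a-c_0w+45\beta w-c_0\beta=-a$. The third term is at most $a/(2\tau)+C\xi(u)$.
We can thus fix $\tau_0$ so that the ratio is at most $1+C\xi(u)$. This bound
also holds if $\xi(u)>c_0$, since the ratio is bounded. Give a killed walk the
value $\phi=0$. Then, along a walk $(X_i)$ stopped on entering $\{|x|<t-1\}$,
\begin{align*}
\phi(X_i)\exp\Big(-C\sum_{l<i}\xi(X_l)\Big)
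\end{align*}
is a supermartingale. It starts at a value of at most $T^{-a}$, and $\phi\ge c$
on $Q$.

By Lemma~\ref{LemProgress}(b), there is a $J=J(T,\theta)$ such that the walk
reaches $Q$ after more than $J$ steps with probability at most $\theta/3$. We
may therefore assume that it starts within distance $J$ of $Q$. Let $\mathcal G$
be the event that $\sum\xi(Q')\le\Xi$, where the sum runs over the squares $Q'$
within distance $2J$ of $Q$ that satisfy $(Q')^+\subset\{|x|<t+T-2\}$. By
Lemma~\ref{LemDisc}, $\Prob(\mathcal G^c)\le\theta^p$ for a constant $\Xi$ that
depends on $\theta$ but not on $T$.

All other nodes that can be met in the first $J$ steps lie in an annulus of
width $5$. On $\mathcal G$, Lemma~\ref{LemProgress}(c) therefore gives
$\Exs\sum_{l<J}\xi(X_l)\le C(\Xi+1)$. So this sum exceeds
$\Xi'=3C(\Xi+1)/\theta$ with probability at most $\theta/3$. By optional
stopping, the probability of visiting $Q$ is at most
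$2\theta/3+CT^{-a}e^{C\Xi'}$. As $\Xi'$ does not depend on $T$, this is at most
$\theta$ for large $T$.
\end{IEEEproof}

\subsection{Traffic at a single node}

\begin{proposition}
\label{PropTraffic}
There is a constant $K$ such that the following hold with probability at least
$1-n^{-3}$.
\begin{enumerate}
\item[(a)] Every node satisfies $g(v)\le C\rho$.
\item[(b)] Let $v$ be any node with $\rho\le|v|\le2\rho$ that has no thin cell
within distance $K$. The expected number of walks that reach $v$ in at most
$C\rho$ steps, without leaving $B(v,K)\cup\cone(v,v/|v|)$, is at least $c\rho$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
A \emph{window of width $\ell$} is the part of a shell $\{t-1<|x|\le t\}$ in
which $z$ ranges over an interval of length $\ell$. The expected number of walks
is $7\pi k\rho^2$. By Lemma~\ref{LemProgress}(c) and the rotational invariance
of $\Pi$, such a window satisfies $\Exs\Phi(W)\le C\ell k\rho$.

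\emph{Upper bound.} Let $\theta=1/(6e^\pi C_1)$, where $C_1\ge1$ is
from~\eqref{conc}, and take $T$ from Lemma~\ref{LemSpread}. Fix
$Q\in\mathcal Q$, with center at radius $t$ and at $z=0$. Cover the shell
$\{t+T-1<|x|\le t+T\}$ by windows $W_j$ of width $\ell_1$ centered at
$z=j\ell_1$, for $|j|\le\pi\rho/\ell_1+1/2$. Let $H_j$ be the largest probability
of visiting $Q$ from a node of $W_j$. A walk that visits $Q$ either crosses the
shell first or starts at a radius between $t-1$ and $t+T$. Therefore
\begin{align*}
\Phi(Q)\le\sum_j\Phi(W_j)H_j+N(\{t-1\le|x|\le t+T\}).
\end{align*}
For $j\ne0$, reaching $Q$ takes at least $c|j|\ell_1$ steps with total gain at
most $T+1$. By Lemma~\ref{LemProgress}(b), we can fix $\ell_1$ so that
$H_j\le\theta\,4^{-|j|}$ for all $j\ne0$ and all configurations. The variable
$\Phi(W_0)$ depends only on the nodes in $\{|x|>t+T-2\}$, so it is independent
of $\mathcal G$. Since $H_0\le\theta+\ind_{\mathcal G^c}$, we get
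$\|\Phi(W_0)H_0\|_p\le2\theta\|\Phi(W_0)\|_p$. The last term above is Poisson
and has $L^p$ norm at most $Ck\rho$. Using~\eqref{conc},
\begin{align*}
\|\Phi(Q)\|_p\le3\theta C_1s+Ck\rho .
\end{align*}
Since $|\mathcal Q|^{1/p}\le n^{1/p}\le e^\pi$, it follows that
\begin{align*}
s\le k+e^\pi\max_Q\|\Phi(Q)\|_p\le s/2+Ck\rho .
\end{align*}
Thus $s\le Ck\rho$. By Markov's inequality, $Z\le e^{16}s$ except with
probability $e^{-16p}\le n^{-5}$. Together with Lemma~\ref{LemProgress}, this
proves (a).

\emph{Lower bound for windows.} Suppose that (a) and~\eqref{dense} hold. Then
$b_2=0$. If $A^*(u)$ is not sparse, then $\psi\le e^{-4k}\le1/n$, so a walk at
$u$ is killed with probability at most $1/n$. By the Mecke formula
and~\eqref{sparse}, the expected number of killed walks is at most
\begin{align*}
C\rho\cdot k\rho^2\big(n^{-1/2-\eta/4}+n^{-1}\big)+o(1)=o(k\rho^2),
\end{align*}
where $o(1)$ accounts for the event that (a) or~\eqref{dense} fails. A walk that
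is not killed visits every shell with $\rho\le t\le3\rho$. By rotational
invariance, a window of width $\ell$ in such a shell has
$\Exs\Phi(W)\ge c\ell k\rho$. For $\ell\ge1$, \eqref{conc} now gives
\begin{align*}
\Prob\big(\Phi(W)<\tfrac12\Exs\Phi(W)\big)\le(C/\sqrt\ell)^p .
\end{align*}
Fix $\ell=\ell_2\ge10$ so that this is at most $n^{-5}$. Except with probability
$n^{-4}$, we then have $\Phi(W)\ge ck\rho$ for all windows of width $\ell_2$ in
these shells with integer $t$ and integer central value of $z$.

\emph{Lower bound for nodes.} Let $v$ be as in (b), with $K\ge12\ell_2$. Take
one of these windows $W$ with $t=\lceil|v|+10\ell_2\rceil$, centered within $1$
of $z(v)$. For a node $u\in W$, divide the segment from $u$ to $v$ into pieces
of length between $1/3$ and $1/2$. Each piece gains at least $0.3$, and the
cells containing the division points are not thin. Any choice of one node in
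each of these cells is thus a possible path from $u$ to $v$. The walk moves into
the next cell with probability at least $c$, and makes the final step to $v$
with probability at least $c/k$. The number of steps is bounded, so
\begin{align}
\label{glower}
g(v)\ge c\,\Phi(W)/k\ge c_2\rho
\end{align}
for a constant $c_2>0$ that does not depend on $K$.

\emph{Shape of the walks.} By Lemma~\ref{LemProgress}(b), a walk lasts $C\rho$
steps with probability at most $e^{-\rho}$, if $C$ is large. By
Lemma~\ref{LemProgress}(d), the walks that reach $v$ later than this contribute
at most $Ck\rho^2e^{-\rho}/k=o(\rho)$ to $g(v)$.

Let $\alpha=10^{-4}$ and $Y_i^\pm=\pm z(X_i)+\alpha|X_i|$. When the walk is
killed, and at all times after it has ended, let $Y^\pm$ decrease by $\alpha$
per step. By~\eqref{moments} and the proof of Lemma~\ref{LemProgress}, an
increment has conditional mean at most $C\sqrt{\xi(X_i)}-c\alpha$. Take $\Xi$
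from Lemma~\ref{LemDisc} with $\lambda=20$. For any fixed $L$, except with
probability $n^{-5}$, the discrepancies of the squares within distance $L$ of
any $Q\in\mathcal Q$ sum to at most $\Xi$. By Lemma~\ref{LemProgress}(c) and the
Cauchy--Schwarz inequality, the mean change of $Y^\pm$ over $L$ steps is then at
most $C\sqrt{L\Xi}-c\alpha L$. Fix $L$ so that this is at most $-1$. Azuma's
inequality, applied to blocks of $L$ steps, shows that $Y^\pm$ ever rises by
$\ell$ with probability at most $Ce^{-c\ell}$.

Now let $u$ be a node with $|v|<|u|\le4\rho$ that lies outside
$\cone(v,v/|v|)$. Let $\omega$ be $\rho$ times the angle between $u$ and $v$ at
the origin. The node $u$ is within distance $4\omega$ of the point $|u|v/|v|$ on
the axis of the cone, so $\omega\ge2\alpha(|u|-|v|)$. For a walk from $u$ to
reach $B(v,1)$, one of $Y^\pm$ must rise by at least
$\omega/2-4\ge c|u-v|-4$. By Lemma~\ref{LemProgress}(d), the walk visits $v$
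with probability at most $(C/k)e^{-c|u-v|}$. Multiply by $g(u)\le C\rho$, and
sum over all such $u$ outside $B(v,K)$ using~\eqref{dense}. The walks that visit
one of these nodes before $v$ contribute at most $C\rho e^{-cK}$ to $g(v)$. For
large $K$ this is less than $c_2\rho/2$, and (b) follows from~\eqref{glower}.
\end{IEEEproof}

\section{Analysis for Random Geometric Graphs}
\label{SecRGG}

We now return to $G(n,r)$. Let $\route$ be the set of nodes on a random route.
On the torus this is a route of path averaging, and in the square it is a route
in step (2) of the corrected algorithm. Conditions involving the boundary are
void on the torus. Put $q=D/n=1/(kD)$. For a function $f$ on the nodes and a set
of nodes $S$, let $f_S$ be the mean of $f$ on $S$, and define
\begin{align*}
\osc(S)=\sum_{v\in S}(f_v-f_S)^2,\qquad
\RR(f)=\Exs\osc(\route),\qquad
\LL(f)=\frac1k\sum_{\text{edges }uv}(f_u-f_v)^2 .
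\end{align*}
Note that $\osc$ is increasing in $S$. Our aim is to bound the variance of $f$
by $\RR(f)/q+\LL(f)$. We first bound the length of a route, then transfer
Proposition~\ref{PropTraffic} to $G(n,r)$, then treat the nodes that it does not
cover, and finally compare routes that cross.

\subsection{Routing in $O(1/r)$}

\begin{lemma}[Local structure]
\label{LemLocal}
There are constants $K_0$ and $C_0$ such that w.h.p.~\eqref{dense} holds and:
\begin{enumerate}
\item[(a)] There are $o(D^2)$ thin cells, and any disk of radius $k^2$ meets at
most $K_0$ of them. There are none if $k\ge C_0\log n$.
\item[(b)] No two disjoint sparse caps contained in $\Omega$ are within distance
$\log n$ of each other.
\item[(c)] No sparse cap contained in $\Omega$ is within distance $\log n$ of
the boundary, and no thin cell is within distance $\log n$ of a corner.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
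The counts in disjoint sets are negatively associated, so the probability that
several of them are small is at most the product of the separate probabilities.
A cell is thin with probability at most $e^{-ck}$. Some disk of radius $k^2$
meets $j$ thin cells with probability at most $CD^2(Ck^4e^{-ck})^j$, which tends
to zero for a large constant $j$. The other claims about cells follow from
Markov's inequality.

Choose a fixed grid so fine that the grid squares inside any cap have total area
at least $\pi/2-3\zeta$. There are $O(1)$ such unions of squares per unit area.
By~\eqref{sparse}, the two claims about caps fail with probabilities
$O(D^2(\log n)^2n^{-1-\eta/2})$ and $O(D(\log n)n^{-1/2-\eta/4})$. Both tend to
zero.
\end{IEEEproof}

From here on we assume the conclusions of Lemma~\ref{LemLocal}.

\begin{lemma}[Route length]
\label{LemLength}
We have $\Exs|\route|\le CD$.
\end{lemma}

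\begin{IEEEproof}
Among any $\lfloor k^2/2\rfloor$ consecutive nodes of a route, at most $Ck$ are
within distance $1$ of a thin cell. Thin cells exist only if
$k\le C_0\log n\le C_0D$. Hence the route has at most $CD+|\route|/2$ such
nodes.

Consider a hop from any other node $u$ with $|u-y|>1/2$. The cell containing the
point at distance $1/2$ from $u$ towards $y$ is not thin. So the hop gains at
least $0.4$ with probability at least $c$. The total gain is at most $3D$, so
the expected number of these hops is at most $CD$.

Finally, if $|u-y|\le1/2$, then every node closer to $y$ is a neighbor of $u$.
The number of closer nodes drops from $j$ to a uniform element of
$\{0,\dots,j-1\}$. This stage takes at most $1+\log(\Lambda k)\le CD$ hops in
expectation.
\end{IEEEproof}

\subsection{Random targets}

Call a node \emph{clear} if it has no thin cell within distance $K$ and is
farther than $K+2$ from the boundary.

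\begin{lemma}
\label{LemSegment}
W.h.p.\ there are a set of \emph{good} targets, of probability at least $1-1/n$,
and a random initial segment $\gamma$ of $\route$, possibly empty, with the
following properties.
\begin{enumerate}
\item[(a)] $|\gamma|\le CD$, and $\Prob(v\in\gamma)\le Cq$ for every node $v$.
\item[(b)] Let $v$ be clear and let $y$ be good, with $\rho\le|v-y|\le2\rho$.
Suppose that $U=\cone(v,v-y)\cap B(v,4\rho)$ is farther than $1$ from the
boundary. Given the target $y$, with probability at least $cq$ the segment
$\gamma$ starts at distance at least $\rho$ from $v$ and reaches $v$ without
leaving $B(v,K)\cup U$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In the case of the square, add an independent Poisson process of virtual nodes,
of intensity $k$, outside $\Omega$. In both cases the nodes then form a Poisson
process conditioned on $N(\Omega)=n$, an event of probability at least
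$c/\sqrt n$. Call $y$ good if the conclusions of Proposition~\ref{PropTraffic}
hold in $B(y,5\rho)$ with $y$ as the origin. Each $y$ fails to be good with
probability at most $Cn^{-5/2}$. By Fubini's theorem and Markov's inequality,
w.h.p.\ all but a fraction $1/n$ of the targets are good.

Let $\gamma$ be empty unless $y$ is good and the source is at distance between
$3\rho$ and $4\rho$ from $y$. In that case, obtain $\gamma$ from $\route$ by
killing and halting as for the damped walk, and by stopping after $C\rho$ hops.
A route only moves on from nodes farther than $1$ from the boundary, and these
have no virtual neighbors. So $\gamma$ is the damped walk, stopped near the
boundary or after $C\rho$ steps. Each node is the source with probability $1/n$,
and both claims follow from Proposition~\ref{PropTraffic}.
\end{IEEEproof}

\subsection{Sparse neighborhoods}

A node near a hole may be unreachable from one direction. By
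Lemma~\ref{LemLocal}(b), it can then be reached from the opposite direction.
This is the idea behind the next lemma.

\begin{lemma}
\label{LemLadder}
W.h.p.\ the following hold for all $f$.
\begin{enumerate}
\item[(a)] For every real $\bar f$, we have
$\sum_v(f_v-\bar f)^2\le C\sum_{v\text{ clear}}(f_v-\bar f)^2+C\LL(f)$.
\item[(b)] On the torus, $\LL(f)\le C\,\RR(f)/q$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $e$ be a unit vector parallel to an axis. The \emph{$e$-ladder} from $v$ is
the random path that repeatedly moves from its current node $u$ to a uniform
node of $\capp(u,e)$, and stops at the first clear node. Each move advances by
at least $\zeta$ in direction $e$. So any one thin cell, or the side of the
square behind $v$, prevents only a bounded number of its nodes from being clear.
By Lemma~\ref{LemLocal}(a), the ladder makes at most a constant number $J$ of
moves, provided that the other three sides are farther than $J'=J+K+2$ from $v$.

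Call $v$ \emph{$e$-free} if no cap $\capp(u,e)$ with $|u-v|\le J$ and
$\langle u-v,e\rangle\ge0$ is sparse. In that case the ladder is well defined,
and each of its moves has probability at most $1/(\zeta k)$. Suppose that $v$
and $v'$ are farther than $J'$ from the boundary. Then
\begin{align}
\label{twoway}
|v-v'|\le1\ \text{ and }\ \langle v-v',e\rangle\ge0
\quad\Longrightarrow\quad v\text{ is $e$-free or $v'$ is $(-e)$-free}.
\end{align}
Indeed, otherwise there would be two sparse caps at bounded distance, separated
by a line perpendicular to $e$, contrary to Lemma~\ref{LemLocal}(b).

(a) We assign to each node $v$ a random path of bounded length that ends at a
clear node, and in which each move has probability at most $C/k$. If $v$ is
farther than $J'$ from the boundary, use a ladder given by~\eqref{twoway} with
$v'=v$. If $v$ is within $J'$ of exactly one side, then by
Lemma~\ref{LemLocal}(c) it is $e$-free for the inward normal $e$, and we use
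that ladder. If $v$ is within $J'$ of two sides, move diagonally inwards through
consecutive cells, choosing a uniform node in each. None of these cells is thin,
by Lemma~\ref{LemLocal}(c).

For such a path $v=v_0,\dots,v_j$, we have
\begin{align*}
(f_v-\bar f)^2\le C(f_{v_j}-\bar f)^2+C\sum_{i<j}(f_{v_i}-f_{v_{i+1}})^2 .
\end{align*}
Take expectations and sum over $v$. At most $(\Lambda k)^i$ paths of length $i$
end at a given node, and each has probability at most $(C/k)^i$. So every node
receives total weight at most $C$, and every edge at most $C/k$. This proves (a).

(b) Fix an edge. By~\eqref{twoway}, we can label its ends $v,v'$ and choose $e$
so that $v$ is $e$-free and $\langle v-v',e\rangle\ge0$. Consider the good
targets $y$ such that $1.2\rho\le|v-y|\le1.8\rho$, the angle between $v-y$ and
$e$ is at most $\zeta/2$, and $|v'-y|<|v-y|$. The first two conditions define a
sector. The third retains at least half of it, apart from a strip of width
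$1/2$. So these targets have probability at least $c$.

Fix such a target and a possible $e$-ladder $v=v_0,\dots,v_j$. By
Lemma~\ref{LemSegment}(b), the route visits the clear node $v_j$ with
probability at least $cq$. Every hop of $v_j,\dots,v_0,v'$ moves closer to $y$.
The route therefore follows this path with probability at least
$cq(\Lambda k)^{-j-1}$, which is at least $cq/k$ times the probability of the
ladder. These events are disjoint for different ladders, since no ladder extends
another. Summing over the ladders shows that the route uses the edge with
probability at least $cq/k$. Finally, the squared differences of $f$ along the
edges of a route sum to at most $4\osc(\route)$. Taking expectations gives (b).
\end{IEEEproof}

\subsection{Averaging with gossip}

\begin{lemma}[Crossing routes]
\label{LemCross}
W.h.p.\ every $f$ with mean zero satisfies
\begin{align*}
\sum_vf_v^2\le C\,\TT,\qquad\text{where }\TT=\RR(f)/q+\LL(f).
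\end{align*}
\end{lemma}

\begin{IEEEproof}
Let $\gamma$ and $\gamma'$ be independent copies of the segment in
Lemma~\ref{LemSegment}. Say that they \emph{touch} if $|u-u'|\le1$ for some
$u\in\gamma$ and $u'\in\gamma'$. If they touch, then
\begin{align*}
(f_\gamma-f_{\gamma'})^2\le3\sum_{\substack{u\in\gamma,\ u'\in\gamma'\\|u-u'|\le1}}
\big[(f_\gamma-f_u)^2+(f_u-f_{u'})^2+(f_{u'}-f_{\gamma'})^2\big].
\end{align*}
By independence, Lemma~\ref{LemSegment}(a) and~\eqref{dense},
\begin{align*}
\Exs\big[(f_\gamma-f_{\gamma'})^2;\text{ touch}\big]
\le Ckq\,\RR(f)+Ckq^2\LL(f)=Cq\TT/D .
\end{align*}
We combine this with $|\gamma|,|\gamma'|\le CD$ and the identity
\begin{align*}
\sum_{v\in\gamma,\,v'\in\gamma'}(f_v-f_{v'})^2
=|\gamma'|\osc(\gamma)+|\gamma|\osc(\gamma')
+|\gamma||\gamma'|(f_\gamma-f_{\gamma'})^2
\end{align*}
to obtain
\begin{align}
\label{touch}
\sum_{v,v'}\Prob(v\in\gamma,\ v'\in\gamma',\text{ touch})\,(f_v-f_{v'})^2
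\le CDq\,\TT=Cnq^2\,\TT .
\end{align}

Divide $\Omega$ into a constant number of square \emph{blocks} of side
$\rho/1000$. By Lemma~\ref{LemLocal}(a), each block holds at least $cn$ clear
nodes. Let $B_1$ and $B_2$ be adjacent blocks with a common corner $o$. By
symmetry, assume that $o$ lies in the lower left quarter of $\Omega$. Let $B^*$
be a block containing $o^*=o+(0.3\rho,0.1\rho)$. Fix clear nodes
$v\in B_1\cup B_2$ and $v'\in B^*$.

Apply Lemma~\ref{LemSegment}(b) to $v$, using the targets for which $v-y$ is
within angle $10^{-3}$ of $(1,1)$. These targets have probability at least $c$,
and their cones stay away from the boundary. So with probability at least $cq$,
the segment $\gamma$ travels to $v$ from distance at least $\rho$, staying
within $\rho/100$ of the ray from $o$ in direction $(1,1)$. In the same way,
with probability at least $cq$, the segment $\gamma'$ travels to $v'$ from
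distance at least $\rho$, staying within $\rho/100$ of the ray from $o^*$ in
direction $(0,1)$.

The two rays cross at $o+(0.3\rho,0.3\rho)$. When both events occur, the two
polygonal paths join the two pairs of opposite sides of a small parallelogram
around this point, so they intersect. A point of intersection is within $1/2$ of
a node of each path, so $\gamma$ and $\gamma'$ touch. The probability
in~\eqref{touch} is therefore at least $cq^2$ for all these pairs $v,v'$.

Let $f^*$ be the mean of $f$ over the clear nodes of $B^*$. By~\eqref{touch} and
Jensen's inequality,
\begin{align*}
\sum_{v\in B_1\cup B_2\text{ clear}}(f_v-f^*)^2\le C\,\TT .
\end{align*}
Thus the clear nodes of each block have $\osc\le C\TT$, and their means in
adjacent blocks differ by at most $C\sqrt{\TT/n}$. As the number of blocks is
constant, $\sum_{v\text{ clear}}(f_v-\bar f)^2\le C\TT$ for some $\bar f$. By
Lemma~\ref{LemLadder}(a), the same bound holds for the sum over all nodes, and
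that sum is smallest at $\bar f=0$.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}
\label{ThmMain}
Fix $\eta>0$ and let $r$ satisfy~\eqref{range}. W.h.p.\ the following hold for
all $0<\epsilon\le1/2$, with constants depending only on $\eta$.
\begin{enumerate}
\item[(a)] On the torus, path averaging has
$\Tave(n,\epsilon)=O(nr\log\epsilon^{-1})$ and $\Exs[R]=O(1/r)$.
\item[(b)] In the square, corrected path averaging has
$\Tave(n,\epsilon)=O(n\log\epsilon^{-1})$ and $\Exs[R]=O(1)$.
\end{enumerate}
In both cases $\EE(n,\epsilon)=\Theta(n\log\epsilon^{-1})$.
\end{theorem}

\begin{IEEEproof}
Let $f=x(j)-\bar x\vec1$. Averaging over a set $S$ reduces $\|f\|_2^2$ by
exactly $\osc(S)$. Suppose that $\Exs\osc(S)\ge\delta\|f\|_2^2$ for all $f$ with
mean zero. Then $\Exs\|x(j)-\bar x\vec1\|_2^2\le e^{-\delta j}\|x(0)\|_2^2$, and
Markov's inequality gives
$\Tave\le\lceil3\delta^{-1}\log\epsilon^{-1}\rceil$, as in~\cite{Boyd}.

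On the torus, Lemmas~\ref{LemLadder}(b) and~\ref{LemCross} give
$\Exs\osc(S)=\RR(f)\ge cq\|f\|_2^2$, where $q=1/(nr)$. In the square, step (1)
selects each edge with probability at least $c/(nk)$, by~\eqref{dense}. So
Lemma~\ref{LemCross} gives
\begin{align*}
\Exs\osc(S)\ge\frac{\RR(f)}{D}+\frac{c\,\LL(f)}{n}
\ge\frac{c\,\TT}{n}\ge\frac cn\|f\|_2^2 .
\end{align*}
A route costs at most $2|\route|$ transmissions. By Lemma~\ref{LemLength},
$\Exs[R]\le CD$ on the torus and $\Exs[R]\le2+CrD=O(1)$ in the square. The lower
bound on $\EE$ is Proposition~\ref{PropLower} below.
\end{IEEEproof}

\begin{corollary}
\label{CorAll}
Let $r=r(n)$ be arbitrary. W.h.p., either $G(n,r)$ in the square is
disconnected, or it admits a gossip algorithm with
$\EE(n,\epsilon)=O(n\log\epsilon^{-1})$ in which each node uses only the
locations of the nodes within $O(1)$ hops. The constants are absolute.
\end{corollary}

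\begin{IEEEproof}
If $\pi nr^2\le\frac12\log n$, the graph is disconnected w.h.p. If
$\pi nr^2\ge2\log n$, apply Theorem~\ref{ThmMain}(b) with radius
$\min(r,1/\log n)$. In the remaining case, apply it with radius $2r$. It then
suffices to show that, if $G(n,r)$ is connected, any two nodes $u,v$ at rescaled
distance at most $2$ are joined by a path of bounded length. The inner nodes of
this path serve only as relays.

The proof of Lemma~\ref{LemLocal}(a) needs only $k\ge c\log n$, so it applies
here. Consider the square rings of cells that lie $j$ cells away from the cell
of $u$, for $40\le j\le40+K_0$. Each surrounds both $u$ and $v$, and one of them
has no thin cell in $\Omega$. Its cells in $\Omega$ form a connected chain, so
its nodes are connected to each other. By connectivity, $u$ and $v$ each have a
path to a distant node. Where such a path first crosses the ring, one of its
nodes is within $1/2+1/10$ of a node of the ring. Hence $u$ and $v$ are joined
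inside a region of bounded size. A shortest path in that region has at most two
nodes in each cell.
\end{IEEEproof}

\section{Lower Bounds}
\label{SecLower}

All our lower bounds come from a node that rarely takes part in a round. Let
$p_v=\Prob(v\in S,\,|S|\ge2)$. The first bound is a standard argument, which we
include for completeness.

\begin{proposition}
\label{PropLower}
If $p_v\le1/2$, then $\Tave(n,\epsilon)\ge(2p_v)^{-1}\log\epsilon^{-1}$.
Consequently, on any graph, an algorithm with $\Exs[R]\le n/2$ has
$\EE(n,\epsilon)\ge\frac n2\log\epsilon^{-1}$.
\end{proposition}

\begin{IEEEproof}
Let $x(0)$ be the indicator of $v$. With probability
$(1-p_v)^j\ge e^{-2p_vj}$, this vector is unchanged after $j$ rounds, and the
error is $\sqrt{1-1/n}\ge\epsilon$. This gives the first claim. When $|S|\ge2$,
every node of $S$ must transmit. Hence $\sum_vp_v\le\Exs[R]$, and some node has
$p_v\le\Exs[R]/n$.
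\end{IEEEproof}

\begin{theorem}
\label{ThmNeg}
Let $nr^2=c_1\log n$, where $c_1\ge\max(C_0,1)$ is a constant. W.h.p.\ the
following hold for all $0<\epsilon\le1/2$.
\begin{enumerate}
\item[(a)] Uncorrected path averaging in the square has
$\EE(n,\epsilon)=\Omega\big(n^{3/2}(\log n)^{-11/2}\log\epsilon^{-1}\big)$.
\item[(b)] If each hop goes to the neighbor closest to the target, then path
averaging, on the torus or in the square, has
$\EE(n,\epsilon)=\Omega\big(n^{3/2}(\log n)^{-1/2}\log\epsilon^{-1}\big)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
There are no thin cells, and the target lies in $\Omega$. As in the proof of
Lemma~\ref{LemLength}, a node farther than $1/2$ from the target has at least
$ck$ neighbors that gain $0.4$. So under either rule every route comes within
$1/2$ of its target, and $\Exs[R]\ge cD$. By Proposition~\ref{PropLower}, it
remains to find a node with small $p_v$.

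(a) Put a corner of $\Omega$ at the origin, and let $v$ be a node with
$|v|\le1$. Let $\ell=C\log n$ with $C$ large. Suppose that the source lies
outside $B(0,\ell)$ and that $|y|\ge\ell^2$. The first node $u$ of the route in
$B(0,\ell)$, if there is one, has $|u|\ge\ell-1$. Since
$\langle u,y\rangle\ge0$,
\begin{align*}
|u-y|\le\sqrt{|y|^2+\ell^2}\le|y|+\tfrac12\le|v-y|+\tfrac32 .
\end{align*}
To reach $v$, the route must make at least $\ell-2$ further hops with total gain
at most $3/2$. Each hop gains $0.4$ with probability at least $c$, so this has
probability at most $Ce^{-c\ell}\le1/n$. Adding the probability of the excluded
sources and targets gives $p_v\le C\ell^4/D^2$. Therefore
$\EE\ge cD^3\ell^{-4}\log\epsilon^{-1}$, as claimed.

(b) Let $\delta=k^{-1/2}$, and choose $cD^2$ disjoint disks of radius $2$ in
$\Omega$. For such a disk with center $o$, consider the following event. Every
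square of a grid of side $\delta/10$ that meets $B(o,2\delta)$ holds a node, and
the ring $\{1-2\delta\le|x-o|\le1+\delta\}$ holds none. For Poisson nodes these
events are independent, and each has probability at least
$ce^{-C\sqrt k}=n^{-o(1)}$. They all fail with probability $o(1/n)$. So w.h.p.\
one of them occurs, even after conditioning on $N(\Omega)=n$.

In that disk, take a node $v\in B(o,\delta)$. All its neighbors are within
distance $1-\delta$ of it. If $|y-v|>\delta$, consider the grid square
containing the point at distance $\delta/2$ from $v$ towards $y$. It holds a
node $v'$ with $|v'-v|\le\delta$ that is closer to $y$ than $v$ is. Every
neighbor of $v$ is equal or adjacent to $v'$, so none of them forwards the
packet to $v$. Thus $v$ lies on the route only if it is the source or
$|y-v|\le\delta$. Hence $p_v\le1/n+\pi\delta^2/D^2=(1+\pi)/n$, and
$\EE\ge cnD\log\epsilon^{-1}$.
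\end{IEEEproof}

\section{Conclusions}

We have shown that averaging along random greedy routes attains the optimal cost
$\Theta(n\log\epsilon^{-1})$ for radii down to any fixed factor above the
connectivity threshold. On the torus this holds for the algorithm
of~\cite{BDTV} without modification. In the square that algorithm neglects the
corners, and the optimal cost is recovered by aiming beyond the boundary and
adding one-hop exchanges.

Some questions remain. Our constants are large, and we have made no attempt to
find the leading constant. In the critical window $\pi nr^2=(1+o(1))\log n$, we
obtain linear cost only with the short relays of Corollary~\ref{CorAll}, and we
have not determined the cost of the unmodified algorithm there. Finally,
Lemma~\ref{LemCross} uses the fact that routes in the plane must cross, so
networks in three dimensions would need a different argument.

\end{document}
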